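# Approximate Shortest Path Queries among Dynamic Obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a data structure for $(1+\varepsilon)$-approximate two-point distance queries among polygonal obstacles in the plane that supports both insertions and deletions of obstacle edges. With at most $n$ edges, whose coordinates are polynomially bounded integers, an update takes $n^{1/2+o(1)}$ amortized time and a query takes $n^{o(1)}$ amortized time. The edges may have any length and orientation, and the free space may have any number of holes. To our knowledge, no earlier solution for domains with holes performs both operations in sublinear time. Our main tool uses anchor points on shortest paths to turn a planar graph into one that can be cut across, and joined again, by changing only polylogarithmically many edges.

## 1 Introduction

Finding the distance between two points among obstacles is one of the basic problems of computational geometry. A robot in a warehouse, for example, needs to know how far it must travel to reach a shelf. When many such questions are asked, it pays to store the obstacles in a data structure. However, the obstacles rarely stay the same: shelves are moved, doors close, and barriers are taken away. We would like to process such a change without rebuilding the whole structure.

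We model the obstacles by a set $W$ of at most $n$ closed line segments, which we call *walls*. Two walls may meet only in a common endpoint, and each point is an endpoint of at most two walls. The edges of a polygonal domain form such a set. The distance $d(s,t)$ is the infimum of the lengths of the paths from $s$ to $t$ that avoid all walls. An update inserts or deletes one wall and is promised to keep $W$ valid. Adding a hole with $j$ edges thus takes $j$ updates.

For a fixed polygonal domain, Thorup [19] gave a near-linear size structure for $(1+\varepsilon)$-approximate distances. Van der Laan, Staals, and Theunissen [16] strengthened his anchor points and used them to search among a changing set of *sites*, but their domain is still fixed. Changing *walls* can be handled in polylogarithmic time when they form a connected subdivision, so that there are no holes [7, 12]. With holes, we know of nothing better than spending near-linear time on every update or on every query [13]. We break this barrier.

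**Theorem 1.** *Let $0<\varepsilon<1$ be fixed. Let $W$ be a dynamic set of at most $n$ walls, and suppose that all endpoints and query points have positive integer coordinates bounded by $n^{O(1)}$. There is a randomized data structure of size $n^{3/2+o(1)}$ that can*

- *insert or delete a wall in $n^{1/2+o(1)}$ expected amortized time, and*
- *given points $s,t$ not on a wall, compute an estimate $\hat d(s,t)\ge d(s,t)$ in $n^{o(1)}$ amortized time.*

*For any fixed sequence of operations, each estimate is at most $(1+\varepsilon)d(s,t)$ with high probability. The structure can be built in $n^{3/2+o(1)}$ expected time.*

We work in the real RAM with random numbers. The approximation guarantee assumes that the operations do not depend on our random choices. We do not know whether subpolynomial update time is possible.

The difficulty is that one wall can cross linearly many edges of a graph that represents the distances. We address this with the following result. A *disk graph* is a graph with nonnegative edge lengths, drawn without crossings in a disk, with designated *terminals* on the boundary of the disk. Its size is its number of vertices and edges.

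**Theorem 2.** *Let $G$ be a disk graph of size $N$ whose terminals are divided into four consecutive runs, called sides. Let $\lambda>0$ and $0<\eta<1$. For some $\kappa=(\eta^{-1}\log N)^{O(1)}$, we can construct in $O(\kappa N)$ expected time a disk graph $E$ of size $O(\kappa N)$ with the same terminals in the same order. Its vertices are partitioned into pieces, which are the nodes of a tree $\mathcal T$ of degree at most four.*

*For a set $T$ of terminals, let $\mathcal T[T]$ be the smallest subtree containing them, and let $E[T]$ be the subgraph induced by the pieces of this subtree. Then:*

1. *Every vertex of $E$ is a copy of a vertex of $G$, and distances in $E$ are at least those in $G$.*
2. *At most $\kappa$ edges leave a piece, and they go to its neighbors in $\mathcal T$. Every edge of $\mathcal T$ splits the terminals into two nonempty cyclic intervals.*
3. *The distance between terminals $a,b$ in $E[\{a,b\}]$ is at most $(1+\eta)d_G(a,b)+\eta\lambda$.*
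4. *If $a,b$ lie on different sides and $d_G(a,b)\le\lambda$, then $E[\{a,b\}]$ has size at most $\kappa$.*

**Related Work.** Approximate distances among fixed obstacles can be represented by cone graphs [8] or planar spanners [2], and queried with the structures in [16, 19]. Recent work treats fixed convex obstacles [11] and changing sites in a fixed simple polygon [4].

For dynamic planar *graphs*, the time per operation for $(1+\varepsilon)$-approximate distances went from $\tilde O(n^{2/3})$ [14] to $\tilde O(\sqrt n)$ [1], and then to $n^{o(1)}$ by Filtser, Goranci, Patel, and Probst Gutenberg [10]. We use the last result as a black box.

The idea we take from [16, 19] is to cross shortest path separators only at a few anchor points, and to attach an arbitrary query point to a graph by a small weighted set of anchors. The construction closest to Theorem 2 is the planar emulator of Chang, Krauthgamer, and Tan [5], which also cuts a disk graph along shortest paths. Its goal is small total size, whereas ours is a small cost per cut. We also use Arora's randomly shifted dissection [3] and balanced geodesic triangulations [6].

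## 2 Global Approach

**Ignoring long walls.** We tile the scene with about $\sqrt n$ squares, each containing at most about $\sqrt n$ wall endpoints. As in a segment tree, a square treats two kinds of walls differently. Walls with an endpoint in the square are represented by a disk graph. Walls that pass through it, its *chords*, divide it into convex faces. A chord never changes the distance between two points in the same face. Hence the same disk graph describes every face, and each face can use its own copy of the part it needs.

**Making the graph easy to cut.** A new chord splits a face, and we must split its graph quickly. The ends of a chord are close together in the graph, because the chord itself is an unobstructed route between them. We group the terminals that could be ends of chords into clusters of small diameter, and triangulate each cluster by shortest paths. A few anchor points on these paths suffice, so every triangle has a small description. A chord passes through only logarithmically many triangles, and we simply duplicate those.

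**Balancing the costs.** Joining the graphs of all faces gives one planar graph. An update rebuilds the graphs of at most two squares and splits or merges one face in each other square that the wall meets. Both steps change about $\sqrt n$ edges. We pass these changes to the first of the following two structures.

**Lemma 3 (Filtser et al. [10]).** *For fixed $\varepsilon>0$, consider an $N$-vertex undirected graph with edge lengths in $[1,N^{O(1)}]$ that stays planar under edge insertions and deletions. After $N^{1+o(1)}$ preprocessing time, updates and $(1+\varepsilon)$-approximate distance queries take $N^{o(1)}$ amortized time.*

**Lemma 4 (Thorup [18]).** *An undirected planar graph of size $N$ with nonnegative edge lengths can be preprocessed in $N(\eta^{-1}\log N)^{O(1)}$ time to answer $(1+\eta)$-approximate distance queries in $(\eta^{-1}\log N)^{O(1)}$ time.*

In both lemmas the estimates are upper bounds on the distance.

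**Organization.** Section 3 proves Theorem 2. Section 4 constructs the graphs of the squares and bounds their error. Section 5 describes the updates and queries.

## 3 Cutting a graph using anchor points

Let $G$, $\lambda$, and $\eta$ be as in Theorem 2. A pair of terminals is *short* if they lie on different sides and have distance at most $\lambda$. A terminal is *active* if it belongs to a short pair. We repeatedly use that two paths in a disk graph meet if their ends interleave along the boundary.

### 3.1 Choosing the separators

Place two *corners* $a^-$ and $a^+$ just before and just after every terminal $a$. For the purpose of distances, both stand for $a$. We regard the corners as the vertices of a convex polygon, in which the edge $a^-a^+$ represents $a$. The *length* of a diagonal is the distance in $G$ between its ends.

A set of noncrossing diagonals divides the polygon into subpolygons, whose adjacency graph is a tree $\mathcal T$. Each terminal belongs to one node of this tree. Every other polygon edge represents a terminal, so each diagonal has terminals on both sides.

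**Lemma 5.** *In $O(N\log^2N)$ expected time we can find noncrossing diagonals of length $O(\lambda)$, some of them called primary, such that:*

- *(a) primary diagonals have length at most $\lambda$, and one end of each can be chosen so that the chosen ends are pairwise more than $4\lambda$ apart;*
- *(b) $\mathcal T$ has degree at most four, and a path in $\mathcal T$ that crosses $j_0$ primary diagonals crosses at most $L(j_0+1)$ diagonals, where $L=O(\log N)$;*
- *(c) all nodes on the path in $\mathcal T$ between the terminals of a short pair are triangles.*

*Proof.* One run of Dijkstra's algorithm from each side finds the active terminals, and a partner $p(a)$ for each such that $a,p(a)$ is short. If no terminal is active, we use no diagonals.

Otherwise, choose a maximal set $C$ of active terminals that are pairwise more than $4\lambda$ apart. As in [9], we scan the active terminals in random order and maintain every vertex's distance to $C$ by a pruned Dijkstra search. A terminal that improves the distance of a given vertex is uniformly distributed among the remaining candidates that would do so. Each distance therefore changes $O(\log N)$ times in expectation.

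The primary diagonals are $c^+p(c)^+$ for $c\in C$. They neither cross nor share ends, since otherwise two members of $C$ would be within distance $2\lambda$. This gives (a).

The primary diagonals divide the polygon into *regions*. Each diagonal bounding a region cuts off one of the four places where the side changes. Thus a region $Z$ is bounded by at most four primary diagonals.

Let $x$ be a corner of $Z$ whose terminal is active. It has a path of length at most $4\lambda$ to some $c\in C$. Either the diagonal of $c$ bounds $Z$, or this path meets a shortest path between the ends of a diagonal that does. In both cases $x$ is within $5\lambda$ of the chosen end of a diagonal bounding $Z$. So the active corners of $Z$ can be partitioned into at most four *groups* of diameter at most $10\lambda$.

Merge two groups as long as they are within distance $3\lambda$ or interleave. Interleaving groups are within distance at most the sum of their diameters. There are at most three merges, so all diameters remain $O(\lambda)$. The final groups have disjoint convex hulls. We add the edges of each hull as diagonals, where they are new, and triangulate the hull by repeated halving. Its dual tree then has diameter $O(\log N)$.

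A subpolygon of $Z$ outside the hulls borders each hull along at most one edge, so it has degree at most four. A path in $\mathcal T$ crosses $O(\log N)$ diagonals in each region. This gives (b).

For (c), let $a,b$ be short and let $Z$ be a region on the tree path between them. The path enters and leaves $Z$ by two different edges. Each is the edge of $a$, the edge of $b$, or a primary diagonal separating them. A shortest path from $a$ to $b$ comes within $\lambda$ of all ends of these two edges. Those ends are thus pairwise within $3\lambda$ and lie in one group. Both edges are edges of that group's hull, so inside $Z$ the tree path uses only triangles of the hull. ∎

### 3.2 Constructing the pieces

We cut $G$ recursively, following Reif [17]. First, we move every terminal to a new vertex of degree one, attached to the old vertex by an edge of length zero. We attach its two corners in the same way. Only these new vertices touch the boundary of the disk. All vertices are initially *protected*. Let $\theta=\eta\lambda/(8L)$.

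Choose a diagonal that splits the current part of $\mathcal T$ in a balanced way. One exists because the degree is bounded. Compute a shortest path $Q$ between its ends, and cut the disk along $Q$, giving both parts a copy of $Q$. Each part preserves the distances between its vertices, since an excursion into the other part can be replaced by a subpath of $Q$. The ends of $Q$ stay protected in both parts. Every other protected vertex of $Q$ stays protected in just one.

Select $O(L/\eta)$ inner vertices of $Q$ as *anchor points*, so that every vertex of $Q$ is within distance $\theta$ of one. In both parts, attach to each anchor point a new protected boundary vertex by an edge of length zero. Then delete components without protected vertices, repeatedly delete unprotected leaves, and suppress unprotected vertices of degree two, adding the edge lengths. Recurse on both parts.

A cut preserves the sum of the cycle ranks of the graphs. After the simplification, the size of a graph is linear in its cycle rank plus its number of protected vertices. Hence each of the $O(\log N)$ levels of the recursion has total size $O(NL/\eta)$.

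We end with one piece for every node of $\mathcal T$. The *home* $X(x)$ of a vertex $x$ of $G$ is the piece in which it is protected.

A piece belonging to a triangle has $k=O(L/\eta)$ anchor points and terminals. We keep only the shortest paths between them and suppress the other vertices of degree two. Ties are broken by random positive secondary lengths, so two such paths share at most one subpath. The reduced piece thus has size $O(k^4)$ [15], and computing it takes $k$ runs of Dijkstra's algorithm.

Finally, we join the two boundary copies of every anchor point by an edge of length zero. They appear in matching order along the diagonal, so the result $E$ is a disk graph.

**Lemma 6.** *Let $x$ be a vertex of $G$ and $a$ a terminal with $\ell=d_G(x,a)<\infty$. Suppose the tree path from $X(x)$ to $a$ crosses $j$ diagonals. Then $j=O(L(1+\ell/\lambda))$, and there are anchor points $y_1,\dots,y_j$ on these diagonals, in order, with*
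$$d_G(x,y_1)+d_G(y_1,y_2)+\dots+d_G(y_j,a)\le(1+\eta)\ell+\eta\lambda .$$

*Proof.* We first obtain the bound $\ell+2\theta j$. We prove it by induction on the recursion, for any two protected vertices $x,a$ that are not corners. If both go to the same part, the induction hypothesis applies. Otherwise their shortest path meets $Q$ within distance $\theta$ of an anchor point $y$. Then $d_G(x,y)+d_G(y,a)\le\ell+2\theta$, and we apply the hypothesis in both parts.

Suppose $j_0$ of the diagonals are primary. By Lemma 5(b),
$$2\theta j\le \eta\lambda(j_0+1)/4 .$$
By Lemma 5(a), anchor points on different primary diagonals are more than $2\lambda$ apart. Hence $2\lambda(j_0-1)\le\ell+\lambda(j_0+1)/4$, which gives $\lambda(j_0+1)\le\frac47(\ell+4\lambda)$. This bounds $j$, and shows that $2\theta j\le\eta(\ell+\lambda)$. ∎

*Proof of Theorem 2.* Properties 1 and 2 and the bounds on size and time follow from the construction. Every piece preserves the distances between its anchor points and terminals, so Lemma 6 gives property 3. For a short pair, the tree path has $O(L)$ nodes by Lemma 6, and all are reduced triangles by Lemma 5(c). This gives property 4. ∎

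### 3.3 Splitting and merging

**Lemma 7.** *Let $a\ne b$ be terminals. Let $T'$ and $T''$ be sets of terminals that both contain $a$ and $b$, and lie in the closed cyclic intervals from $a$ to $b$ and from $b$ to $a$, respectively. Then*
$$\mathcal T[T']\cup\mathcal T[T'']=\mathcal T[T'\cup T''],\qquad \mathcal T[T']\cap\mathcal T[T'']=\mathcal T[\{a,b\}].$$
*If $a,b$ is short, we can turn a copy of $E[T'\cup T'']$ into disjoint copies of $E[T']$ and $E[T'']$, or back, in $O(\kappa^2)$ time.*

*Proof.* The first equality holds because the two subtrees intersect. Now consider a branch of $\mathcal T$ hanging off the path $\mathcal T[\{a,b\}]$. Its terminals form a cyclic interval that avoids $a$ and $b$. So the branch contains terminals of at most one of $T'$ and $T''$, which gives the second equality.

To split, we duplicate the pieces on the path and attach each branch to the appropriate duplicate. The branches themselves are not touched. Merging reverses this. Each copy of a piece keeps pointers to its neighbors, so properties 2 and 4 give the time bound. ∎

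For a vertex $x$ of $G$, define $\pi(x)$ to be the set of all vertices of $X(x)$ if that piece was reduced, and $\{x\}$ otherwise. We may assume $|\pi(x)|\le\kappa$.

## 4 Estimating distances in a square

### 4.1 Cells, ports, and chords

Let $m=\lceil C_0\varepsilon^{-1}\log n\rceil$ for a large constant $C_0$, and multiply all coordinates by $m$. Endpoints and query points are now *lattice points*, that is, points of $m\mathbb Z^2$. Let $B=2^{\lceil\sqrt{\log n}\rceil}$. Choose $h=O(\sqrt{\log n})$ so that all these points lie in $(0,B^h/2)^2$.

The *root cell* is $[0,B^h]^2-\xi$, where $\xi$ is uniform in $[0,B^h/2)^2$. A cell of *level* $i$ has side length $B^i$. For $i>0$, it is divided into $B^2$ children of level $i-1$. The lines supporting the sides of level-$i$ cells are the *level-$i$ lines*.

We divide each side of a level-$i$ cell $v$ into $m$ *doors* of length $\delta_v=\delta_i=B^i/m$. With probability one, no lattice point lies on a cell boundary, and no segment between lattice points contains an endpoint of a door.

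Let $A(v)$ be the set of walls with an endpoint in $v$. We call $v$ *empty* if $A(v)=\emptyset$. Let $d_v$ be the distance when paths must stay in the closed square $v$ and avoid $A(v)$. The walls of $A(v)$ cut the doors into open intervals, the *ports* of $v$. In distances, a port stands for its midpoint.

Consider a set $W'$ with $A(v)\subseteq W'\subseteq W$. The walls of $W'\setminus A(v)$ that meet $v$ intersect it in *chords*, which divide $v$ into convex *faces*. A chord joins ports on different sides. Each chord bounding a face cuts off a corner of the square, so a face has at most four bounding chords. Let $T(f)$ be the set of ports that meet a face $f$. We call $f$ a *corridor* if it lies between two chords that join the same two ports.

**Lemma 8.** *Let $p,q$ lie in the same face $f$ of $v$, and not on a wall of $W'$. The distance from $p$ to $q$ within $f$, avoiding $W'$, equals $d_v(p,q)$.*

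*Proof.* Take a polygonal path from $p$ to $q$ in $v$ that avoids $A(v)$, and a chord bounding $f$. The chord is disjoint from $A(v)$. So if we shift its line slightly towards $f$, the line still misses $A(v)$ inside $v$, and $p$ and $q$ stay on the same side. Replace the subpath between the first and last point on this line by a segment. This does not increase the length. Repeat for the other bounding chords. Half-planes are convex, so later steps do not undo earlier ones. The resulting path lies in $f$ and avoids $W'$. The other inequality is immediate. ∎

We store the chords of a cell in six balanced search trees, one for each pair of sides. Binary search in these trees finds the face containing a point in $O(\log n)$ time.

### 4.2 The graph of a cell

We define a disk graph $G_v$ whose terminals are the ports of $v$. It depends only on $v$ and $A(v)$. The definition is recursive and uses two operations.

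**Face graphs.** Given $G_v$ for a level-$i$ cell, apply Theorem 2 with
$$\lambda=50B^i,\qquad \eta=\frac1{50m},\qquad\text{so that }\eta\lambda=\delta_i .$$
Call the resulting graph and tree $E_v$ and $\mathcal T_v$. We also build the structure of Lemma 4 on $G_v$, and denote its estimates by $\tilde d_v$.

Each face $f$ gets a *face graph* $\Gamma_f$ with terminals $T(f)$. For a corridor, $\Gamma_f$ is a single edge whose length is that of the shorter bounding chord plus $\delta_v$. For any other face, $\Gamma_f$ is a private copy of $E_v[T(f)]$. We keep the terminals of all face graphs in a search tree ordered along $\partial v$.

**Gluing.** Let $\mathcal K$ be a tiling of a square by cells, and let $W'\subseteq W$ contain $A(c)$ for all $c\in\mathcal K$. The graph $H(\mathcal K,W')$ contains the face graphs of all faces of these cells with respect to $W'$.

Cut the common boundary of two cells $c,c'$ at the endpoints of their doors and at the walls of $W'$. We call the resulting open intervals *gates*. On either side, a gate lies in one face and one port, and so determines a terminal of a face graph. We join these two terminals by an edge of length $\delta_c+\delta_{c'}$.

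The graph $H(\mathcal K,W')$ is planar: draw each face graph inside its face, and each new edge through its gate.

**Defining $G_v$.** There are three cases.

- If $v$ is empty, $G_v$ is the arrangement of all segments between midpoints of ports. It has size $O(m^4)$.
- If $v$ is nonempty and has level $0$, it contains one lattice point $z$, and $A(v)$ consists of one or two walls ending at $z$. For each component of $v$ minus these walls, we join its ports to a new vertex by edges of length $2$.
- Otherwise, take $H(\mathcal K,A(v))$, where $\mathcal K$ is the set of children of $v$, and add a terminal for each port of $v$. The doors of the children and the walls of $A(v)$ cut $\partial v$ into further gates. Each joins a port of $v$ to a terminal of a face graph of a child $c$, by an edge of length $\delta_v+\delta_c$.

**Anchor sets for query points.** A query point $s\in v$ is represented by a set $Y_v(s)$ of vertices of $G_v$ with weights $w$. Distances from $s$ in $G_v$ are defined by
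$$d_{G_v}(s,\cdot)=\min_{x\in Y_v(s)}\bigl(w(x)+d_{G_v}(x,\cdot)\bigr).$$
Between two query points, we add the weights at both ends. In the same way, $s$ is represented in the graph of its face $f$ by a weighted set $Y_f(s)$.

If $v$ is empty, $Y_v(s)$ consists of all ports, weighted by their Euclidean distance from $s$. A nonempty cell of level $0$ contains no query point. In the remaining case, $Y_v(s)=Y_{f'}(s)$, where $f'$ is the face of a child that contains $s$.

We obtain $Y_f(s)$ from $Y_v(s)$ as follows. For a corridor, it consists of the two terminals. For any other face, it consists of the copies in $\Gamma_f$ of

- all vertices of $E_v[\{a,b\}]$, for every bounding chord of $f$ with ports $a,b$, and
- the sets $\pi(x)$, for all $x\in Y_v(s)$ whose home lies in $\mathcal T_v[T(f)]$.

In either case a vertex $y$ gets weight $\min_{x\in Y_v(s)}\bigl(w(x)+\tilde d_v(x,y)\bigr)$.

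### 4.3 Bounding the error

We first show that the graphs never underestimate distances.

**Lemma 9.** *Distances between ports and query points in $G_v$, and in any face graph of $v$, are at least their $d_v$-distances. The distance between two query points in $H(\mathcal K,W')$ is at least their distance in the tiled square when avoiding $W'$.*

*Proof.* We use induction on the level. The claim for $G_v$ is clear if $v$ is empty. In a nonempty cell of level $0$, two ports in the same component are joined by a path that passes close to $z$ and has length less than $4$.

Suppose the claim holds for $G_v$. For a face that is not a corridor, it follows from property 1 of Theorem 2 and the choice of weights. The edge of a corridor has length at least the $d_v$-distance between its ports, since we can walk along the first port, the chord, and the second port. The triangle inequality then gives the claim for corridors.

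Now split a path in $H(\mathcal K,W')$ at its gate edges, and pick a point in each gate used. Consider a part that lies in a face graph of a cell $c$. Its length, plus $\delta_c$ for each adjacent gate edge, is at least the $d_c$-distance between the corresponding points. These points lie in one face, so by Lemma 8 we can avoid all of $W'$ at no extra cost. Summing over the parts proves the claim for $H(\mathcal K,W')$.

The same argument applies to the third case in the definition of $G_v$. There, the term $\delta_v$ in each outer gate edge pays for moving along a port of $v$. ∎

For the upper bound, call a polygonal path $\gamma$ in $v$ *admissible* if

- it avoids $A(v)$ and meets $\partial v$ only at its ends,
- one end is on $\partial v$, and the other is on $\partial v$ or is a query point, and
- it meets the boundaries of subcells transversally and contains no endpoint of a door.

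We represent an end on $\partial v$ by its port. Let $k_j(\gamma)$ be the number of subpaths into which the level-$j$ lines cut $\gamma$. Let $k^*(\gamma)$ count the level-$0$ subpaths that lie in nonempty cells. If $v$ has level $i$, define
$$\|\gamma\|_i=|\gamma|+10k^*(\gamma)+10\sum_{j=0}^i\delta_jk_j(\gamma).$$
Let $\alpha=(1+\eta)^2$. Note that $\alpha^{h}=1+O(h/m)\le2$.

**Lemma 10.** *Let $\gamma$ be admissible in a cell $v$ of level $i$.*

- *(a) Its ends have distance at most $\alpha^i(\|\gamma\|_i-8\delta_i)$ in $G_v$.*
- *(b) If $\gamma$ lies in a face $f$, its ends have distance at most $\alpha^{i+1}\|\gamma\|_i-2\delta_i$ in $\Gamma_f$.*

*Proof.* We prove both parts together by induction on $i$.

(a) If $v$ is empty, the distance is at most $|\gamma|+\delta_i$. If $v$ is nonempty of level $0$, it is at most $4$, and $k^*(\gamma)=1$. Otherwise the children cut $\gamma$ into admissible subpaths $\gamma_1,\gamma_2,\dots$ with $\sum_l\|\gamma_l\|_{i-1}=\|\gamma\|_i-10\delta_i$. Each avoids $A(v)$ and so lies in one face. Consecutive subpaths meet in a gate.

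Apply (b) to every subpath. The terms $-2\delta_{i-1}$ pay for the children's shares of the gate edges, and the outer gate edges cost at most $2\delta_i$ more. The total is at most $\alpha^i(\|\gamma\|_i-10\delta_i)+2\delta_i$, which suffices.

(b) If $f$ is a corridor and both ends are ports, their distance in $\Gamma_f$ is at most $|\gamma|+3\delta_i$. In all other cases we show that it is at most $\alpha\ell+2\delta_i$, where $\ell$ is their distance in $G_v$. Together with (a), this proves (b).

For two ports, this is property 3 of Theorem 2. For a query point in a corridor, it follows from the choice of weights. It remains to consider a query point $s$ and a port $a$ in a face that is not a corridor.

Choose $x\in Y_v(s)$ with $\ell=w(x)+d_{G_v}(x,a)$, and take the sequence from $x$ to $a$ given by Lemma 6. Let $X^*$ be the first piece of $\mathcal T_v[T(f)]$ on the tree path from $X(x)$ to $a$. We claim that the sequence has a member $y$ whose copy in $X^*$ belongs to $Y_f(s)$.

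If $X^*=X(x)$, then $\pi(x)$ contains $x$ or its successor in the sequence. Otherwise, $X(x)$ lies in the subtree of another face $f'$, because by Lemma 7 the subtrees of the faces cover $\mathcal T_v$. Let $b,b'$ be the ports of the bounding chord of $f$ that separates $f$ from $f'$. The piece $X^*$ lies on the tree path from $X(x)$ to $b$, so it lies in both $\mathcal T_v[T(f)]$ and $\mathcal T_v[T(f')\cup\{b,b'\}]$. By Lemma 7 it lies in $\mathcal T_v[\{b,b'\}]$. Thus all its vertices belong to $Y_f(s)$, including the anchor point at which the sequence enters it. This proves the claim.

The weight of $y$ is at most $w(x)+(1+\eta)d_{G_v}(x,y)$, and the rest of the sequence is realized within $\Gamma_f$. The total is at most
$$w(x)+(1+\eta)\bigl((1+\eta)d_{G_v}(x,a)+\delta_i\bigr)\le\alpha\ell+2\delta_i .\qquad∎$$

The next lemma holds for every possible chord, including those inserted after $G_v$ was built.

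**Lemma 11.** *The two ports of a chord of $v$ form a short pair in $G_v$.*

*Proof.* Let $v$ have level $i$. A chord $\gamma$ is admissible, with $|\gamma|\le\sqrt2B^i$ and $k_j(\gamma)\le2B^{i-j}$. A segment of length $\ell$ passes within distance $2$ of at most $1+(\ell+4)/(m-4)$ lattice points, so $k^*(\gamma)\le2B^i$. Therefore
$$\|\gamma\|_i\le\bigl(\sqrt2+20+20(h+1)/m\bigr)B^i\le25B^i .$$
By Lemma 10(a), the ports are within distance $50B^i=\lambda$. ∎

### 4.4 Bounding the size

**Lemma 12.** *For any cell $v$:*

- *(a) $G_v$, $E_v$, and all structures below them have total size $n^{o(1)}(1+|A(v)|)$, and can be built in that expected time;*
- *(b) inserting or deleting a chord takes polylogarithmic time and changes polylogarithmically many vertices and edges of the face graphs of $v$;*
- *(c) all anchor sets of a query point in $v$ and below can be computed in $n^{o(1)}$ time.*

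*Proof.* We use induction on the level. By the size bound below, all graphs have polynomial size, so $\kappa$ is polylogarithmic in $n$.

Part (b) follows from Lemmas 7 and 11. If a corridor with ports $a,b$ is involved, we convert between its single edge and a copy of $E_v[\{a,b\}]$, which has size at most $\kappa$.

For (a), suppose $|G_c|\le\sigma_{i-1}|A(c)|$ for nonempty cells of level $i-1$. A wall of $A(v)$ belongs to $A(c)$ for at most two children, and is a chord of at most $2B$ children. There are $O(B^2m+B|A(v)|)$ gates. By Theorem 2 and (b), we can thus take
$$\sigma_i=(\sigma_{i-1}+B^2)\log^{O(1)}n .$$
Hence $\sigma_h\le B^2(\log n)^{O(h)}=n^{o(1)}$. The construction time and the total storage satisfy the same recurrence.

For (c), an anchor set starts with $4m$ vertices and grows by a factor $O(\kappa)$ per level, so it has size $n^{o(1)}$. It remains to explain how we find the copies of its vertices in $\Gamma_f$.

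We reach the pieces on the tree paths of the bounding chords by following pointers from the terminals of $\Gamma_f$. Every other piece of $\mathcal T_v[T(f)]$ has only one copy, by Lemma 7, and each piece keeps a list of its copies. Finally, a piece lies outside $\mathcal T_v[T(f)]$ exactly when all of $T(f)$ lies beyond one of its tree edges. Since $T(f)$ consists of at most four cyclic intervals, we can test this in constant time. ∎

## 5 The dynamic data structure

We work in phases of $n$ updates, and rebuild everything at the start of each phase. Let $r=\lceil\sqrt n\rceil+2$. We maintain a tiling $\mathcal K$ of the root cell. Starting from the root, we replace a tile $v$ by its children whenever $|A(v)|>r$. This never happens at level $0$. Tiles are not merged during a phase.

Each tile stores the structures of Section 4 and its face graphs with respect to $W$. The doors of the tiles cut their common boundaries into intervals, which we call *seams*. Each seam stores the walls that cross it in a balanced search tree, and thereby its gates.

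We keep the planar graph $H=H(\mathcal K,W)$ in the structure of Lemma 3, with parameter $\varepsilon/3$. To meet its assumptions, we subdivide parallel edges and use a pool of $M=n^{3/2+o(1)}$ vertices. We replace each length $\ell$ by $\lfloor M\ell\rfloor+1$ and divide the answers by $M$. This increases a distance by at most $1$. Every finite distance in the scene is $O(nB^h)=n^{O(1)}$. We omit edges longer than twice this bound, as the paths found in our analysis never use them.

**Space and construction time.** At most $2n$ walls occur in a phase. Every cell that is split contains more than $r$ of their endpoints, so there are $O(hn/r)$ splits. The number of tiles is therefore $O(B^2hn/r)=n^{1/2+o(1)}$, and the number of seams is also $n^{1/2+o(1)}$.

The graphs $E_v$ have total size $n^{1+o(1)}$. Each wall contributes $n^{1/2+o(1)}$ chords and gates. By Lemma 12, the size and the expected construction time are $n^{3/2+o(1)}$.

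**Answering a query.** Let $s\ne t$ be query points, so that $d(s,t)\ge m$. We find their tiles by descending from the root, and compute their anchor sets. We return the smallest of the following candidates.

1. The estimated distance between $s$ and $t$ in $H$. This takes one query to the structure of Lemma 3 for each pair of anchors.
2. The estimates obtained by descending from the tile of $s$, for as long as $s$ and $t$ lie in the same cell $v$ and in the same face of $v$. Faces are taken with respect to $W$ in the tile, and with respect to $A(u)$ in a child of a cell $u$. If $v$ is empty, the candidate is $|st|$ and we stop. Otherwise it is their distance in $G_v$, estimated using Lemma 4.

This takes $n^{o(1)}$ time. By Lemma 9, the first candidate is at least $d(s,t)$, and a candidate from $v$ is at least $d_v(s,t)$. Applying Lemma 8 at each step of the descent shows that $d_v(s,t)\ge d(s,t)$. So we never underestimate.

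Now suppose that $D=d(s,t)$ is finite. It is the length of a polygonal chain that bends only at wall endpoints and can be perturbed to avoid the walls. Fix a sufficiently close perturbation $\gamma$, independently of $\xi$, with $|\gamma|\le D+1$. Every link of the chain has length at least $m$. By the count of lattice points in Lemma 11, the part of $\gamma$ within distance $2$ of a lattice point has length $O(D/m)$.

Let $x_j$ be the number of crossings of $\gamma$ with level-$j$ lines. Let $x^*$ count the level-$0$ crossings within distance $2$ of a lattice point. For $j<h$, a segment of length $\ell$ crosses at most $\sqrt2\ell/B^j$ level-$j$ lines in expectation. Hence
$$\tau=x^*+\sum_{j<h}\delta_jx_j\qquad\text{satisfies}\qquad \mathbb E[\tau]=O(hD/m).$$
By Markov's inequality, $\tau=O(hD/m)$ with probability at least $1/2$.

If $\gamma$ does not lie in one tile, cut it at the tile boundaries and consider the first candidate. Otherwise, let $v$ be the lowest cell of the recursion that contains $\gamma$. Since $\gamma$ crosses no wall, the descent reaches $v$ and produces its candidate. If $v$ is empty, this candidate is exact. If not, cut $\gamma$ at the boundaries of the children of $v$.

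In both remaining cases we have, with probability one, admissible subpaths $\gamma_l$ in cells of levels $i_l<h$. Each lies in one face. By Lemma 10(b), the graph in question connects $s$ and $t$ by a path of length at most $\alpha^h\sum_l\|\gamma_l\|_{i_l}$, including gate edges.

Every subpath counted by some $k_j(\gamma_l)$ has an end at a crossing with a level-$j$ line, and every crossing is an end of at most two such subpaths. The same holds for $k^*$ and $x^*$. Thus the length is at most
$$\alpha^h(|\gamma|+20\tau)=\bigl(1+O(h/m)\bigr)D .$$
Taking into account the rounding and the errors of Lemmas 3 and 4, the candidate is at most $(1+\varepsilon)D$ if $C_0$ is large enough.

We maintain $O(\log n)$ independent copies of the whole structure and return the smallest answer, divided by $m$ to undo the scaling. It is within a factor $1+\varepsilon$ with high probability.

**Updates.** To insert or delete a wall, we first scan all tiles and seams to find those that it meets.

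In every tile in which the wall is a chord, we split or merge a face using Lemma 12(b). This takes $n^{1/2+o(1)}$ time in total.

Each of the at most two tiles $v$ that contain an endpoint rebuilds $G_v$ and $E_v$, in $n^{o(1)}r$ expected time. Such a tile may have $\Omega(n)$ faces, so we cannot replace all its face graphs. However, it has only $O(r+m)$ ports. Since chords do not cross, they join only $O(r+m)$ distinct pairs of ports. Chords joining the same pair are consecutive in one of the six search trees, and we find these runs by binary search.

All faces inside a run are corridors. A face that is a corridor both before and after the update keeps its edge, whose length does not depend on $A(v)$. We replace the graphs of the remaining $O(r+m)$ faces. By Lemmas 7 and 11, their total size is $|E_v|+O(\kappa(r+m))$.

We then update the gates on the seams that the wall crosses, and reconnect the gate edges of all terminals that were replaced or duplicated. Any $j$ terminals of the face graphs of a tile correspond to disjoint wall-free intervals of its boundary. These intervals contain at most $j$ gates plus one for each seam of the tile. So this step handles $n^{1/2+o(1)}$ edges in total. We perform all edge deletions in $H$ before the insertions, which keeps every intermediate graph planar.

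Finally, a tile with $|A(v)|>r$ is replaced by its children. Creating their face graphs, seams, and gates takes $n^{1+o(1)}$ time, since the children have $O(Bn)$ chords in total. There are $n^{1/2+o(1)}$ splits in a phase. Together with the rebuilding at its start, they cost $n^{3/2+o(1)}$ time, or $n^{1/2+o(1)}$ per update.

Every change to $H$ costs $n^{o(1)}$ amortized time by Lemma 3. An update therefore takes $n^{1/2+o(1)}$ expected amortized time, which completes the proof of Theorem 1. ∎
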